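\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,algorithm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\pr}{\operatorname{pr}}

\title{On a recursion shared by ordered pivotal sampling\\
and Deville's systematic sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ordered pivotal sampling and Deville's systematic sampling are two ways of drawing a fixed-size sample with prescribed inclusion probabilities from a list. Chauvet proved in 2012 that they define the same sampling design. We give a short, self-contained proof by induction on the number of units: both algorithms reduce in the same way when the first two units are replaced by a single one. The key is a two-line computation showing that Deville's first draw, conditioned on the second random number, is a pivotal duel. The same induction identifies the design of Chromy's algorithm.
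\end{abstract}

\section{Introduction}

When a sampling frame is sorted on an informative variable, precision is gained by spreading the sample evenly along the list. One way to do so is the \textit{pivotal method} of Deville and Till\'e~\cite{devtil98}, a special case of the cube method~\cite{devtil04}, known in computer science through Srinivasan~\cite{sri01}. In its ordered version, the units take part one after another in random duels. A second way is \textit{Deville's systematic sampling} (Deville~\cite{dev98}; Till\'e~\cite{til06}), which lays the inclusion probabilities end to end and draws one point between each pair of consecutive integers.

Chauvet~\cite[Theorem~5.1]{cha12} showed that the two samples have the same distribution, so that Deville's formulas for the second-order inclusion probabilities hold for ordered pivotal sampling. His proof passes to a population of clusters, sorts the pivotal sample, and matches eight transition probabilities with those of Deville's algorithm, using five lemmas. Its main difficulty is that the duels do not select the units in increasing order: conditioning on the first units of the sample gives information on duels that are still to be played.

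Two later results identify ordered pivotal sampling with procedures that decide on one unit at a time. Chauvet~\cite{cha19} treats the algorithm of Chromy~\cite{chr79}, by a proof that he describes as lengthy. Naor, Srinivasan and Wajc~\cite{nsw25} treat an online rounding algorithm by a coupling argument. To recover the theorem of~\cite{cha12} from either result, one would still have to identify that algorithm with Deville's.

We avoid the difficulty by working in the other direction. Pivotal sampling is recursive by definition, and we check that Deville's algorithm obeys the same recursion. Only the first duel and the first two random numbers have to be examined. The proof uses no clustered population and no sorting of the sample, and it relies on no earlier result.

Several ingredients are not ours. The recursion for pivotal sampling is the splitting principle of~\cite{devtil98}; Chauvet and Ruiz-Gazen~\cite{charui17} use a version of it in their comparison with multinomial sampling. The first case of our Lemma~\ref{dssrec} is a two-unit form of the clustering idea in~\cite{cha12}. The uniformity of Deville's random numbers, which we verify where it is needed, is built into his construction. What we add, and have not seen elsewhere, is the second case of that lemma and the resulting induction.

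Section~\ref{secnot} sets up the notation and the recursion. Sections~\ref{secops} and~\ref{secdss} define the two algorithms and show that each obeys it. The theorem is deduced in Section~\ref{secmain}. Section~\ref{secint}, which is not needed for the proof, treats Chromy's algorithm and a small example.

\section{Notation}\label{secnot}

Let $U=\{1,\ldots,N\}$, with $N\ge2$, be a population listed in its natural order. A \textit{parameter} is a vector $\pi=(\pi_1,\ldots,\pi_N)$ such that
\[
0\le\pi_1<1,\qquad 0<\pi_k<1\quad(k\ge2),\qquad
n=\sum_{k\in U}\pi_k\ \text{ is an integer}.
\]
This is the setting of~\cite{cha12}, where units with probability $0$ or $1$ are set aside, except that we allow $\pi_1=0$ for the sake of the induction.

Put $V_0=0$ and $V_k=\pi_1+\cdots+\pi_k$, and say that unit $k$ \textit{owns} the interval $[V_{k-1},V_k)$. For $1\le i<n$, the \textit{cross-border} unit $k_i$ is defined by $V_{k_i-1}<i\le V_{k_i}$, and we write
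\[
a_i=i-V_{k_i-1},\qquad b_i=V_{k_i}-i,\qquad
c_i=\frac{a_ib_i}{(1-a_i)(1-b_i)}.
\]
Since $a_i+b_i=\pi_{k_i}<1$, we have
\begin{equation}\label{ci}
1-c_i=\frac{1-a_i-b_i}{(1-a_i)(1-b_i)}\in(0,1].
\end{equation}

For $N\ge3$, replace units $1$ and $2$ by a single unit $*$, whose probability is the fractional part $r$ of $\pi_1+\pi_2$:
\[
U^*=\{*,3,\ldots,N\},\qquad \pi^*=(r,\pi_3,\ldots,\pi_N).
\]
Then $\pi^*$ is a parameter for $N-1$ units. We call a random sample $S\subset U$ an \textit{extension} of a random sample $S^*\subset U^*$ if they contain the same units from $\{3,\ldots,N\}$ and if, conditionally on $S^*$, the set $S\cap\{1,2\}$ is as follows:
\begin{equation}\label{ext}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc|c}
 & *\in S^* & *\notin S^* & \lambda\\ \hline
\pi_1+\pi_2<1 & \{1\}\text{ or }\{2\} & \emptyset & \pi_1/(\pi_1+\pi_2)\\
\pi_1+\pi_2\ge1 & \{1,2\} & \{1\}\text{ or }\{2\} & (1-\pi_2)/(2-\pi_1-\pi_2)
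\end{array}
\end{equation}
Here ``$\{1\}$ or $\{2\}$'' means $\{1\}$ with probability $\lambda$ and $\{2\}$ otherwise. For a given $\pi$, the distribution of $S^*$ determines that of its extension.

\section{Ordered pivotal sampling}\label{secops}

Algorithm~\ref{ops} recalls the method. The weight carried by the survivor after duel $t$ is the fractional part of $V_t$, so the last survivor has weight $0$.

\begin{algorithm}[H]
\caption{Ordered pivotal sampling with parameter $\pi$}\label{ops}
Start with unit $1$ as the survivor, with weight $\pi_1$. For $t=2,\ldots,N$, the current survivor $J$, with weight $x$, meets unit $t$ in a duel.
\begin{enumerate}
\item[(a)] If $x+\pi_t<1$, then with probability $x/(x+\pi_t)$ unit $J$ survives and unit $t$ is discarded; otherwise their roles are exchanged. The survivor receives weight $x+\pi_t$.
\item[(b)] If $x+\pi_t\ge1$, then with probability $(1-\pi_t)/(2-x-\pi_t)$ unit $J$ is selected and unit $t$ survives; otherwise their roles are exchanged. The survivor receives weight $x+\pi_t-1$.
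\end{enumerate}
The sample consists of the units selected in (b).
\end{algorithm}

\begin{lemma}\label{opsrec}
For $N\ge3$, an ordered pivotal sample with parameter $\pi$ is an extension of an ordered pivotal sample with parameter $\pi^*$.
\end{lemma}

\begin{proof}
Give the name $*$ to the survivor of the first duel. Its weight is $r$, whichever unit it is. The other duels therefore form a run of Algorithm~\ref{ops} with parameter $\pi^*$, whose sample $S^*$ is independent of the first duel. If $\pi_1+\pi_2<1$, the first duel selects no unit, and $*$ is unit $1$ with probability $\lambda$. Otherwise it selects one of the two units, unit $1$ with probability $\lambda$, and $*$ is the other. These are the two rows of~\eqref{ext}.
\end{proof}

\section{Deville's systematic sampling}\label{secdss}

Algorithm~\ref{dss} recalls Deville's method. The condition $w_i\ge1-a_i$ says that the cross-border unit $k_i$ is drawn at step $i$, and rule (a) then prevents it from being drawn again.\footnote{If $V_k=i$ for some $k$, we have $k_i=k$ and $b_i=0$. One may instead take $k_i=k+1$ and $a_i=0$. The algorithm is the same, since under both conventions $w_{i+1}$ is uniform on $[0,1)$ and independent of the past.} Note that $w_{i+1}$ is generated from $w_i$ and the pair $(a_i,b_i)$ alone.

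\begin{algorithm}[H]
\caption{Deville's systematic sampling with parameter $\pi$}\label{dss}
Draw $w_1$ uniformly on $[0,1)$. For $i=1,\ldots,n-1$:
\begin{enumerate}
\item[(a)] if $w_i\ge1-a_i$, draw $w_{i+1}$ uniformly on $[b_i,1)$;
\item[(b)] otherwise, draw $w_{i+1}$ uniformly on $[0,b_i)$ with probability $c_i$, and uniformly on $[0,1)$ with probability $1-c_i$.
\end{enumerate}
The sample is $\{Y_1,\ldots,Y_n\}$, where $Y_i$ is the unit that owns the point $i-1+w_i$.
\end{algorithm}

\begin{lemma}\label{dssrec}
For $N\ge3$, a Deville sample $S$ with parameter $\pi$ is an extension of a Deville sample $S^*$ with parameter $\pi^*$.
\end{lemma}

\begin{proof}
\textit{Case 1: $\pi_1+\pi_2<1$.} Passing from $\pi$ to $\pi^*$ merges the first two intervals into $[0,r)$. The other intervals and the pairs $(a_i,b_i)$ are unchanged. Hence $(w_1,\ldots,w_n)$ is also a run of Algorithm~\ref{dss} with parameter $\pi^*$, and its sample $S^*$ agrees with $S$ on $\{3,\ldots,N\}$.

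If $w_1\ge r$, then $*\notin S^*$ and $S\cap\{1,2\}=\emptyset$. If $w_1<r$, then $*\in S^*$ and $S\cap\{1,2\}=\{Y_1\}$. In the latter event $Y_1$ is not cross-border, so the next draw, if any, uses rule (b) whatever the value of $w_1$. Given this event, $w_1$ is thus uniform on $[0,r)$ and independent of $S^*$, and $Y_1=1$ with probability $\pi_1/r=\lambda$. This is the first row of~\eqref{ext}.

\smallskip
\textit{Case 2: $\pi_1+\pi_2\ge1$.} Now $n\ge2$, $k_1=2$, $a_1=1-\pi_1$ and $b_1=r$, so that $\lambda=(1-a_1-b_1)/(1-b_1)$. For any interval $B\subset[r,1)$ of length $|B|$, rules (b) and (a) give, with~\eqref{ci},
\begin{equation}\label{key}
\begin{aligned}
\pr(Y_1=1,\ w_2\in B)&=(1-a_1)(1-c_1)\,|B|=\lambda\,|B|,\\
\pr(Y_1=2,\ w_2\in B)&=a_1\,|B|/(1-b_1)=(1-\lambda)\,|B|.
\end{aligned}
\end{equation}
Adding the two lines shows that $w_2$ has density $1$ on $[r,1)$. By rule (b), its remaining mass $r$ is spread evenly over $[0,r)$. So $w_2$ is uniform on $[0,1)$.

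Passing from $\pi$ to $\pi^*$ cuts off $[0,1)$ and shifts the rest of the line by $-1$. Unit $*$ then owns $[0,r)$, and the pairs that remain are $(a_i,b_i)$ for $i\ge2$. As $w_2$ is uniform, $(w_2,\ldots,w_n)$ is a run of Algorithm~\ref{dss} with parameter $\pi^*$, and its sample $S^*$ agrees with $S$ on $\{3,\ldots,N\}$.

If $w_2<r$, then $*\in S^*$ and $Y_2=2$. Rule (a) cannot produce such a value, so $Y_1=1$ and $S\cap\{1,2\}=\{1,2\}$. If $w_2\ge r$, then $*\notin S^*$ and $S\cap\{1,2\}=\{Y_1\}$. On this event,
\[
\pr(Y_1=1\mid w_2,\ldots,w_n)=\pr(Y_1=1\mid w_2)=\lambda,
\]
where the first equality holds because the later numbers are generated from $w_2$ alone, and the second is~\eqref{key}. Since $S^*$ is a function of $(w_2,\ldots,w_n)$, this is the second row of~\eqref{ext}.
\end{proof}

\section{Equality of the sampling designs}\label{secmain}

\begin{theo}[Chauvet~\cite{cha12}]\label{main}
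For every parameter $\pi$, the samples drawn by Algorithms~\ref{ops} and~\ref{dss} have the same distribution.
\end{theo}

\begin{proof}
We use induction on $N$. If $N=2$, then $\pi_1+\pi_2=1$, and both algorithms return $\{1\}$ with probability $\pi_1$ and $\{2\}$ otherwise. If $N\ge3$, the two samples with parameter $\pi^*$ have the same distribution by the induction hypothesis. So do their extensions, which by Lemmas~\ref{opsrec} and~\ref{dssrec} are the two samples with parameter $\pi$.
\end{proof}

In particular, the inclusion probabilities of every order coincide. Those of second order were computed by Deville~\cite{dev98} and are listed in~\cite[Theorem~5.2]{cha12}.

\section{Interest of the recursion}\label{secint}

\subsection{Chromy's algorithm}

The induction applies to any algorithm that is correct for two units and obeys the recursion. As an example, we recover Theorem~1 of Chauvet~\cite{cha19}.

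Let $r_k$ be the fractional part of $V_k$, and let $Z_k=|S\cap\{1,\ldots,k\}|-\lfloor V_k\rfloor$. Chromy's algorithm~\cite{chr79} puts unit $1$ in $S$ with probability $\pi_1$. Given the previous decisions, it then adds unit $k\ge2$ with the following probability, which keeps $Z_k$ in $\{0,1\}$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc}
 & Z_{k-1}=0 & Z_{k-1}=1\\ \hline
r_{k-1}+\pi_k<1 & \pi_k/(1-r_{k-1}) & 0\\
r_{k-1}+\pi_k\ge1 & 1 & r_k/r_{k-1}
\end{array}
\]

\begin{theo}[Chauvet~\cite{cha19}]
For every parameter $\pi$, Chromy's sample has the same distribution as the ordered pivotal sample.
\end{theo}

\begin{proof}
If $\pi_1+\pi_2<1$, then $S\cap\{1,2\}$ equals $\{1\}$, $\{2\}$ or $\emptyset$ with probabilities $\pi_1$, $\pi_2$ and $1-r_2$. Otherwise it equals $\{1\}$, $\{2\}$ or $\{1,2\}$ with probabilities $1-\pi_2$, $1-\pi_1$ and $r_2$. This settles $N=2$, and shows that $\pr(Z_2=1)=r_2$.

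For $N\ge3$, let $S^*$ consist of $S\setminus\{1,2\}$, together with $*$ if $Z_2=1$. The later decisions depend on the first two only through $Z_2$. Hence $S^*$ is a Chromy sample with parameter $\pi^*$, and conditioning the probabilities above on $Z_2$ gives~\eqref{ext}. We conclude by induction, as in Theorem~\ref{main}.
\end{proof}

\subsection{A numerical illustration}

Take $\pi=(0.4,0.8,0.5,0.6,0.7)$, the example in~\cite[Appendix~A]{cha19}. The successive reduced parameters are $(0.2,0.5,0.6,0.7)$, $(0.7,0.6,0.7)$ and $(0.3,0.7)$. The sample $\{1,3,5\}$ reduces in turn to $\{3,5\}$, $\{*,5\}$ and $\{5\}$, so by~\eqref{ext} its probability is
\[
\frac14\times\frac57\times\frac47\times\frac7{10}=\frac1{14}.
\]
Algorithm~\ref{dss} reaches the same value through different factors:
\[
\pi_1\times(1-c_1)\pi_3\times(1-c_2)\pi_5=\frac25\times\frac5{16}\times\frac47=\frac1{14}.
\]

\begin{thebibliography}{10}

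\bibitem{cha12}
Chauvet, G. (2012). On a characterization of ordered pivotal sampling. \textit{Bernoulli} \textbf{18} 1320--1340. arXiv:1211.5442.

\bibitem{cha19}
Chauvet, G. (2019). Properties of Chromy's sampling procedure. arXiv:1912.10896.

\bibitem{charui17}
Chauvet, G. and Ruiz-Gazen, A. (2017). A comparison of pivotal sampling and unequal probability sampling with replacement. \textit{Statist. Probab. Lett.} \textbf{121} 1--5. arXiv:1609.02688.

\bibitem{chr79}
Chromy, J.R. (1979). Sequential sample selection methods. In \textit{Proceedings of the Survey Research Methods Section} 401--406. American Statistical Association.

\bibitem{dev98}
Deville, J.-C. (1998). Une nouvelle (encore une!) m\'ethode de tirage \`a probabilit\'es in\'egales. Technical Report 9804, M\'ethodologie Statistique, INSEE.

\bibitem{devtil98}
Deville, J.-C. and Till\'e, Y. (1998). Unequal probability sampling without replacement through a splitting method. \textit{Biometrika} \textbf{85} 89--101.

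\bibitem{devtil04}
Deville, J.-C. and Till\'e, Y. (2004). Efficient balanced sampling: The cube method. \textit{Biometrika} \textbf{91} 893--912.

\bibitem{nsw25}
Naor, J., Srinivasan, A. and Wajc, D. (2025). Online dependent rounding schemes for bipartite matchings, with applications. In \textit{Proceedings of the ACM--SIAM Symposium on Discrete Algorithms} 3116--3154. arXiv:2301.08680.

\bibitem{sri01}
Srinivasan, A. (2001). Distributions on level-sets with applications to approximation algorithms. In \textit{Proceedings of the 42nd IEEE Symposium on Foundations of Computer Science} 588--597.

\bibitem{til06}
Till\'e, Y. (2006). \textit{Sampling Algorithms}. New York: Springer.

\end{thebibliography}

\end{document}
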